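# Baryon and multi-meson mass inequalities in the 't Hooft limit of lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds on the energies of all flavored states of SU(N) lattice QCD with dynamical quarks are proved. As N → ∞, the energy per valence quark is at least half the pion mass. This holds in any volume at strong coupling, and in a fixed box at every coupling if the pion mass is that of the planar theory. The exact versions of these inequalities, which have been claimed for all N, are shown to fail on a small torus.

## 1 Introduction

The 't Hooft limit gives a simple picture of the hadron spectrum: mesons interact weakly, and baryons have masses of order N [1, 2]. The review by Lucini and Panero [1] obtains this picture by counting powers of N in Feynman diagrams, and supports it with lattice data. Counting rules, however, apply to individual diagrams and give no bound on the spectrum. Here we look for such bounds.

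The natural candidate is the inequality

$$M_B\ \ge\ \frac N2\, m_\pi , \tag{1}$$

found by Nussinov in potential models [3]. Positivity of the Euclidean measure gives $M_B\ge m_\pi$ [4, 5], which does not grow with N. Nussinov and Sathiapalan gave a large-N argument for eq. (1) [6]. Cohen derived $M_B\ge Nm_X/(2I_X)$, where X is the state of least energy per unit isospin, without showing that X is the pion [7]. Detmold stated eq. (1) for all N, together with the absence of bound states of several $\pi^+$ mesons, including in finite volume [8]. For reviews, see refs. [9, 10].

One step in this program has remained open. Let $\gamma$ be the pion correlator in a fixed gauge field. Positivity bounds the baryon correlator by $\langle\gamma^{N/2}\rangle$, whereas eq. (1) requires $\langle\gamma\rangle^{N/2}$, and Jensen's inequality points the wrong way. The arXiv version of ref. [8] identifies the decay rates of $\langle\gamma^n\rangle$ and $\langle\gamma\rangle^n$. Large-N factorization does not justify this, since it concerns a fixed number of factors at a fixed separation. A mass is defined by sending the separation to infinity first, and rare gauge fields may then dominate.

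We prove asymptotic forms of eq. (1) that control these rare fields, and we show that the exact form is false in general. Section 2 gives the definitions and the three theorems. Section 3 collects properties of the quark propagator, and section 4 proves the two lower bounds. Section 5 constructs the counterexample, and section 6 summarizes what is and is not established.

## 2 Lattice formulation and main results

### 2.1 Definitions

We use a four-dimensional torus with unit spacing, even time extent and even spatial size $L\ge4$. There are $n_f\ge2$ unrooted staggered flavors of mass $m>0$, antiperiodic in time, with

$$(D\psi)(x)=\tfrac12\sum_\alpha\eta_\alpha(x)\big[U_\alpha(x)\psi(x+\hat\alpha)-U_\alpha(x-\hat\alpha)^\dagger\psi(x-\hat\alpha)\big].$$

Set $M=m+D$ and $S=M^{-1}$. The operator $D$ is anti-Hermitian and anticommutes with $\epsilon(x)=(-1)^{\sum_\alpha x_\alpha}$. Hence $\det M>0$ and $S^\dagger=\epsilon S\epsilon$. At 't Hooft coupling $\lambda$, the links have the weight

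$$\exp\Big(\frac{2N}{\lambda}\sum_p \mathrm{Re\,Tr}\,U_p\Big)(\det M)^{n_f}. \tag{2}$$

The symbol $\langle\cdot\rangle$ denotes any limit point of these averages as the time extent tends to infinity. The size $L$ may stay finite or be sent to infinity too. The limit is translation invariant.

We write $1_X$ for the projector on a set of sites, $P_t$ for the projector on time slice $t$, and $S_{ts}=P_tSP_s$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. The letter $c$ denotes positive constants that may change from line to line. In sections 2–4 they depend only on $m$ and $n_f$.

The zero-momentum pion correlator and the pion mass are

$$\gamma_t(z)=\frac1N\|P_{z_0+t}S1_z\|_2^2,\qquad G(t)=\langle\gamma_t(z)\rangle=G(-t),\qquad m_\pi=-\limsup_{t\to\infty}\frac{\log G(t)}t .$$

A *local operator of charge* $Q\in\mathbb Z^{n_f}$ is a monomial in the quark fields, with $Q_f$ more factors $\bar\psi_f$ than $\psi_f$, times a bounded function of finitely many links. Let $E(Q)$ be the supremum of those $E$ for which

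$$|\langle O'_xO\rangle|\le \mathrm{const}\cdot e^{-Ex_0}\qquad(x_0\to\infty)$$

for all local $O,O'$ of charges $Q,-Q$. Here $O'_x$ is the translate of $O'$, and the constant may depend on everything except $x$. Thus $E(Q)$ is the lowest energy of charge $Q$ that local operators reach from the vacuum. We put

$$|Q|=\sum_f|Q_f|,\qquad M_B=\inf\Big\{E(Q):\sum_fQ_f=N\Big\}.$$

### 2.2 Results

The first result uses a quantitative form of factorization. We say that the measure is *concentrated with constant* $\kappa$ if

$$\big\langle e^{F-\langle F\rangle}\big\rangle\le\exp\Big(\frac{\kappa\,\mathrm{Lip}(F)^2}{4N}\Big) \tag{3}$$

for every real function $F$ of finitely many links. The Lipschitz constant refers to the distance $(\sum_e\|U_e-U'_e\|_2^2)^{1/2}$. For a normalized Wilson loop, eq. (3) gives a variance $O(\kappa/N^2)$.

**Theorem 1 (any volume).** There are $c,N_0$, depending only on $m$ and $n_f$, such that the following holds for all $\lambda$ and all $L\le\infty$. If $N\ge N_0$ and eq. (3) holds with $1\le\kappa\le\sqrt N$, then for every $Q$

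$$E(Q)\ \ge\ |Q|\left(\frac{m_\pi}2-c\,\frac{\log(\kappa\log N)}{\log N}\right). \tag{4}$$

Moreover, for $\lambda>96$ and $N\ge N_1(\lambda,m,n_f)$, eq. (3) holds with $\kappa=8\lambda/(\lambda-96)$, uniformly in $L$.

For $\lambda>96$ and arbitrarily light quarks, this has three consequences.

1. $M_B\ge \frac N2m_\pi-O(N\log\log N/\log N)$, and the same bound per baryon holds for every nucleus.
2. A flavor-exotic state such as $\pi^+\pi^+$ is bound by at most $O(\log\log N/\log N)$.
3. Since $E(1,-1)\le m_\pi$, one has $\inf_{Q\ne0}E(Q)/|Q|=m_\pi/2-o(1)$. The coefficient in eq. (4) is therefore optimal, and Cohen's ratio $m_X/I_X$ equals $m_\pi-o(1)$.

At general coupling several planar vacua may compete. We then define the planar correlator with a source that is removed after $N\to\infty$. For a sequence of finite sizes $L=L_N$, let

$$\Phi_N(h)=\limsup_{t\to\infty}\frac{1}{N^2L^3t}\log\Big\langle\exp\Big(hN^2\!\!\sum_{0\le z_0<t}\!\!\gamma_\ell(z)\Big)\Big\rangle,$$

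$$G^+(\ell)=\lim_{h\downarrow0}\limsup_{N\to\infty}\frac{\Phi_N(h)}h,\qquad m_\pi^\infty=\limsup_{\ell\to\infty}\frac{-\log G^+(\ell)}{\ell}.$$

The limit in $h$ exists because $\Phi_N$ is convex and vanishes at zero.

**Theorem 2 (any coupling).** For all $\lambda,m,\nu>0$ and all charges with $|Q_N|\ge\nu NL_N^3$,

$$\liminf_{N\to\infty}\frac{E(Q_N)}{|Q_N|}\ \ge\ \frac{m_\pi^\infty}2 .$$

In particular, $\liminf M_B/N\ge m_\pi^\infty/2$ in any fixed box.

Theorem 2 also covers nuclear matter at fixed density in arbitrarily large volumes. When no planar phases coexist, in the sense that $G^+(\ell)=\limsup_N G(\ell)$ for all $\ell$, Lemma 3 below gives $m_\pi^\infty\ge\liminf_Nm_\pi$.

The last result concerns the Kogut–Susskind Hamiltonian with bare coupling $g$, defined in section 5.

**Theorem 3 (counterexample).** Take a periodic spatial lattice of even size $L\ge4$. There is $m_0(L,n_f)$ such that for each $m\ge m_0$ one can find $\eta>0$, independent of $N$, with

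$$M_B\le\frac N2m_\pi-\eta N$$

for every $N\ge3$ and all $g<g_0(N,m,L,n_f)$. If $m\ge m_0\sqrt N$, then also $E(2,-2)<2m_\pi$ for small $g$.

## 3 Quark propagation in a fixed gauge field

Let $d$ be the lattice distance, and define $a>0$ by $8(e^a-1)=m$.

**Lemma 1.** For every gauge field:

(a) $\|S\|\le1/m$, and each $S_{tt}$ is invertible on its time slice.

(b) If $K$ is $S$, $S_{tt}^{-1}$ or $S_{tt}^{-1}S_{ts}$, then $\|K\|\le c$ and $\|1_XK1_Y\|\le ce^{-a\,d(X,Y)}$.

(c) $S_{tr}=S_{ts}S_{ss}^{-1}S_{sr}$ for $r\le s\le t$.

*Proof.* The restriction of $M$ to any set of sites is $m$ plus an anti-Hermitian operator, so its inverse has norm at most $1/m$. Since $M$ is block tridiagonal in time, the Schur formula gives

$$S_{tt}^{-1}=M_{tt}-M_{t,t+1}M_{>t}^{-1}M_{t+1,t}-M_{t,t-1}M_{<t}^{-1}M_{t-1,t},$$

where $M_{>t}$ and $M_{<t}$ are the restrictions to the two half-spaces. This proves (a).

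For (b) we use the Combes–Thomas argument [11]. If a bounded function $\rho$ changes by at most $a$ along each link, then $\|e^\rho De^{-\rho}-D\|\le4(e^a-1)=m/2$. So all the inverses above have norm at most $2/m$ after conjugation by $e^\rho$, and $\|e^\rho Ke^{-\rho}\|\le c$. Take $\rho=a\min\{d(\cdot,Y),d(X,Y)\}$.

For (c), any $\phi=SP_rv$ solves $M\phi=0$ at times later than $s$. Thus $\phi_{>s}=-M_{>s}^{-1}M_{s+1,s}\phi_s$, so $S_{tr}=RS_{sr}$ with $R$ independent of $r\le s$. Setting $r=s$ identifies $R$. ∎

Fix a block length $\ell$, and put

$$A_j=S_{j\ell,(j-1)\ell},\qquad K_j=S_{j\ell,j\ell}^{-1}A_j\quad(j\ge1),\qquad K_0=S_{00}^{-1}P_0S .$$

Let $X,Y$ be sets of $k$ site–color indices, with $Y$ at times $\le0$ and $X$ at times $\ge n\ell$. By Lemma 1(c), the corresponding submatrix of $S$ is

$$S[X,Y]=1_XSP_{n\ell}\,K_n\cdots K_1K_0\,1_Y. \tag{5}$$

**Lemma 2.** Let $O$ have charge $Q$ and lie at times $\le0$, and let $O'_x$ have charge $-Q$ and lie at times $\ge n\ell$. Then $|\langle O'_xO\rangle|$ is bounded by a finite sum, with length and coefficients independent of $x$, of terms

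$$\Big\langle\prod_f\big|\det S[X_f,Y_f]\big|\Big\rangle ,$$

where $X_f,Y_f$ are as in eq. (5), with $k=|Q_f|$.

*Proof.* Wick's theorem gives one determinant of propagators per flavor. If $Q_f>0$, it has $Q_f$ more early columns than early rows. Expand along the early columns. Each resulting minor contains at least $Q_f$ late rows, so expand it along $Q_f$ of those. All remaining entries are bounded by $1/m$. For $Q_f<0$, use $S^\dagger=\epsilon S\epsilon$. ∎

**Lemma 3.** One has $m_\pi\le c$ and $G(t)\le ce^{-m_\pi|t|}$.

*Proof.* Let $\phi=S1_0$. For $t\ge1$ the Dirac equation reads

$$M_{t,t-1}\phi_{t-1}=-M_{tt}\phi_t-M_{t,t+1}\phi_{t+1},$$

and $2M_{t,t\pm1}$ are unitary. Hence

$$\sqrt{G(t-1)}\le2(m+3)\sqrt{G(t)}+\sqrt{G(t+1)}.$$

Since $G(0)>0$, it follows that $m_\pi\le2\log(2m+7)$.

The Wilson action with staggered quarks is reflection positive across planes bisecting time-like links [12]. Applying the associated Schwarz inequality to zero-momentum pion operators gives

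$$G(j+j'-1)^2\le G(2j-1)\,G(2j'-1),\qquad j,j'\ge1 .$$

This inequality passes to the limit measure by Lemma 1(b). So $G$ is log-convex on odd times, and each even value is at most the geometric mean of its neighbors. Therefore $G(t)\le G(1)e^{-m_\pi(t-1)}$ for $t\ge1$. Finally, $G\le m^{-2}$. ∎

## 4 From factorization to mass inequalities

The proof of Theorem 1 takes up subsections 4.1–4.3. The main danger is a color direction along which quarks propagate unusually well. By the Pauli principle, each such direction helps only one quark of a given flavor. We will show that it costs far more in probability than that quark can gain.

### 4.1 Concentration with dynamical quarks

We use the Bakry–Émery criterion and Herbst's argument [13]. They state that if $\mathrm{Ric}-\mathrm{Hess}(\log\text{weight})\ge\mathcal K>0$ on a compact manifold, then

$$\langle e^{F-\langle F\rangle}\rangle\le e^{\mathrm{Lip}(F)^2/2\mathcal K}.$$

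Shen, Zhu and Zhu applied this criterion to pure Yang–Mills theory [14]. We only have to add the determinant.

In the Hilbert–Schmidt metric, SU(N) has Ricci curvature $N/2$. Consider a geodesic $U_e(s)=e^{sX_e}U_e$, and let $|X|^2=\sum_e\|X_e\|_2^2$. The second derivative of $\mathrm{Re\,Tr}\,U_p$ is at most $4\sum_{e\in p}\|X_e\|_2^2$ in modulus. Each link lies in six plaquettes, so the Wilson term contributes at most $48N|X|^2/\lambda$.

For the quarks,

$$(\log\det M)''=\mathrm{Tr}(SM'')-\mathrm{Tr}(SM'SM').$$

The trace norm of $M''$ is at most $|X|^2$, and $\|M'\|_2^2=|X|^2/2$. Thus one can take

$$\mathcal K=\frac N2-\frac{48N}\lambda-n_f\Big(\frac1m+\frac1{2m^2}\Big).$$

For $\lambda>96$ and large $N$, this is at least $N(\lambda-96)/(4\lambda)$. Geodesic distance dominates Hilbert–Schmidt distance, and eq. (3) is preserved under weak limits. This proves the last statement of Theorem 1.

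### 4.2 The cost of slowly decaying modes

From now on assume eq. (3), and set

$$\ell=\lceil(\log N)^2\rceil,\qquad\delta=c_*\frac{\log(\kappa\log N)}{\log N},\qquad\mu=\frac{m_\pi}2-\delta,$$

with $c_*$ a large constant. We may assume $\mu>0$, since otherwise eq. (4) is trivial. By Lemma 3, $\mu\le c$.

Let $J_z$ be the number of singular values of $P_{z_0+\ell}S1_z$ that exceed $Ne^{-\mu\ell}$.

**Lemma 4.** For $N\ge N_0$ and every finite set $Z$ of sites,

$$\Big\langle\exp\Big(n_f\,\mu\ell\sum_{z\in Z}J_z\Big)\Big\rangle\le2e^{|Z|}.$$

*Proof.* We compare $J_z$ with the small singular values of a Dirac operator with a chemical potential. These depend on the links in a Lipschitz way.

Let $\rho(x)=\mu\min\{(x_0-z_0)_+,\ell\}$. By Lemma 1(b), there is a ball $B$ around $z$, of radius at most $c\ell$, such that

$$e^{\mu\ell}(m+4)\,\|1_{B^c}S1_z\|\le1 \tag{6}$$

for all gauge fields. Its volume satisfies $|B|\le c\ell^4$. Consider the rectangular matrix

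$$\Delta_z=e^\rho Me^{-\rho}1_B,$$

acting on vectors supported in $B$. Let $\sigma_i$ be its singular values, and let $\mathcal N_z(s)=\#\{i:\sigma_i\le s\}$.

*Step 1: slow modes give small singular values.* There is a $J_z$-dimensional space of color vectors $v$ with $\|P_{z_0+\ell}S1_zv\|\ge Ne^{-\mu\ell}\|v\|$. For such $v$, put $\phi=S1_zv$ and $\psi=e^\rho1_B\phi$. Then

$$\Delta_z\psi=1_zv-e^\rho M1_{B^c}\phi .$$

Since $\|M\|\le m+4$, eq. (6) gives $\|\Delta_z\psi\|\le2\|v\|$. Restricting $\psi$ to the slice $z_0+\ell$ and using eq. (6) again gives $\|\psi\|\ge(N-1)\|v\|$. Hence

$$J_z\le\mathcal N_z\big(2/(N-1)\big). \tag{7}$$

*Step 2: small singular values are rare.* The operator $\Sigma=1_Be^\rho Se^{-\rho}$ is a left inverse of $\Delta_z$. For an integer $r\ge0$, write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ contains the blocks with time separation at most $r$. The part of $\Sigma$ with a fixed separation $t$ has norm at most $e^{\mu|t|}/m$. Therefore

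$$\|\Sigma'\|\le\frac1{2s},\qquad s=s(r):=\frac{m\,e^{-\mu r}}{2(2r+1)} .$$

On a space of dimension $\mathcal N_z(s)$ one has $\|\Sigma u\|\ge\|u\|/s$, and hence $\|\Sigma''u\|\ge\|u\|/(2s)$. So $\mathcal N_z(s)\le4s^2\|\Sigma''\|_2^2$. By Lemma 3,

$$\langle\mathcal N_z(s)\rangle\le4s^2N|B|\sum_{|t|>r}e^{2\mu|t|}G(t)\le c\,\ell^4Ns^2\,\frac{e^{-2\delta r}}\delta .$$

Choose $r$ as the largest integer with $Ns(r)^2\ge\kappa\ell^6$. Since $s(r)/s(r+1)\le c$ and $\kappa\le\sqrt N$, we have

$$\kappa\ell^6\le Ns^2\le c\,\kappa\ell^6,\qquad r\ge\frac{\log N}c . \tag{8}$$

Consequently, for $c_*$ large enough,

$$8n_f\mu\ell\,\langle\mathcal N_z(s)\rangle\le\frac{c\,\kappa\ell^{11}}{\delta}(\kappa\log N)^{-2c_*/c}\le1 . \tag{9}$$

*Step 3: concentration.* Define

$$f_z=\Big(\sum_i(s-\sigma_i)_+^2\Big)^{1/2},\qquad F=\Big(\sum_{z\in Z}f_z^2\Big)^{1/2}.$$

By eq. (8), $s/2\ge2/(N-1)$ for large $N$. So eq. (7) gives $J_z\le4f_z^2/s^2$. Also $f_z^2\le s^2\mathcal N_z(s)$.

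Mirsky's inequality [15] states that the ordered singular values of a matrix are 1-Lipschitz, from the Hilbert–Schmidt norm to the Euclidean norm. A link enters $\Delta_z$ in at most two blocks, with coefficients at most $e^\mu/2$, and it touches at most $2|B|$ of the balls. Thus

$$\mathrm{Lip}(F)^2\le e^{2\mu}|B|\le c\ell^4 .$$

Eq. (3) bounds the probability of $F-\langle F\rangle>u$ by $\exp[-Nu^2/(\kappa\,\mathrm{Lip}(F)^2)]$. Integrating this tail gives

$$\big\langle e^{b(F-\langle F\rangle)_+^2}\big\rangle\le2\qquad\text{for } b\le\frac{N}{2\kappa\,\mathrm{Lip}(F)^2}.$$

By eq. (8), the value $b=8n_f\mu\ell/s^2$ is allowed for large $N$. Now use $F^2\le2\langle F^2\rangle+2(F-\langle F\rangle)_+^2$ and eq. (9):

$$n_f\mu\ell\sum_{z\in Z}J_z\le\frac b2F^2\le|Z|+b\,(F-\langle F\rangle)_+^2 .$$

Exponentiating and averaging proves the lemma. ∎

### 4.3 Summing over quark paths

We now bound the minors in Lemma 2. From eq. (5) and the Cauchy–Binet formula,

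$$|\det S[X,Y]|\le m^{-k}\sum_{I_0,\dots,I_n}|\det K_0[I_0,Y]|\prod_{j=1}^n|\det K_j[I_j,I_{j-1}]|, \tag{10}$$

where $I_j$ runs over sets of $k$ site–color indices on the slice $j\ell$.

Consider one factor $\det K_j[I',I]$. Let $I_y$ be the part of $I$ at the site $y$, and let $k_y=|I_y|$. The Laplace expansion writes this determinant as a signed sum of products $\prod_y\det K_j[I'_y,I_y]$, over partitions of $I'$ into sets $I'_y$ of sizes $k_y$. Each small determinant obeys two bounds.

First, $K_j1_y=S_{j\ell,j\ell}^{-1}P_{j\ell}S1_y$. At most $J_y$ singular values of $P_{j\ell}S1_y$ exceed $Ne^{-\mu\ell}$, and none exceeds $1/m\le N$. Hence

$$|\det K_j[I'_y,I_y]|\le\omega_y:=(cNe^{-\mu\ell})^{k_y}e^{\mu\ell J_y}.$$

Second, Hadamard's inequality for the rows and Lemma 1(b) give

$$|\det K_j[I'_y,I_y]|\le\prod_{(x,i)\in I'_y}ce^{-a\,d(x,y)}.$$

Take the geometric mean of these bounds, with exponents $1-1/\ell$ and $1/\ell$, and sum over partitions. The result is

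$$|\det K_j[I',I]|\le q(I',I)\prod_y\omega_y^{1-1/\ell},\qquad\sum_{I'}q(I',I)\le(cN\ell^3)^k,$$

where the kernel $q$ does not depend on the gauge field. For $K_0$, the second bound alone gives a field-independent kernel with sum at most $(cN)^k$.

Let $\|\cdot\|_{(n_f)}$ be the $L^{n_f}$ norm for the gauge measure. A fixed sequence $I_0,\dots,I_{n-1}$ occupies at most $kn$ sites. For the product over these sites, Lemma 4 gives

$$\Big\|\prod_y\omega_y\Big\|_{(n_f)}\le2\,(cNe^{-\mu\ell})^{kn}.$$

Applying the Minkowski and Jensen inequalities to eq. (10), we obtain

$$\big\|\det S[X,Y]\big\|_{(n_f)}\le2\,(cN)^k\big[cN^2\ell^3e^{-\mu(\ell-1)}\big]^{kn}.$$

Hölder's inequality over the flavors in Lemma 2 now yields

$$E(Q)\ge|Q|\Big(\mu-\frac{\mu+\log(cN^2\ell^3)}\ell\Big)\ge|Q|\Big(\frac{m_\pi}2-\delta-\frac c{\log N}\Big).$$

This completes the proof of Theorem 1. ∎

### 4.4 Arbitrary coupling

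When the number of quarks is comparable with the number of one-particle states, low-rank fluctuations are harmless, and eq. (3) is not needed.

*Proof of Theorem 2.* Fix any $\ell$, and put $k=|Q_N|$ and $x_j=\|A_j\|_2^2$. By the arithmetic–geometric mean inequality, the product of any $k_f$ singular values of $A_j$ is at most $(x_j/k_f)^{k_f/2}$. Moreover, $\sum_fk_f\log(k/k_f)\le k\log n_f$ when $\sum_fk_f=k$. Lemma 2 and eq. (5) therefore give

$$|\langle O'_xO\rangle|\le\mathrm{const}\,\Big\langle\prod_{j=1}^n\Big(\frac{c\,x_j}k\Big)^{k/2}\Big\rangle .$$

For any $b>0$, the inequality $y\le be^{y/b-1}$ bounds the right-hand side by

$$\mathrm{const}\,(cb)^{kn/2}\,e^{-kn/2}\,\Big\langle\exp\Big(\frac N{2b}\sum_{0\le z_0<n\ell}\gamma_\ell(z)\Big)\Big\rangle .$$

The last factor is the average defining $\Phi_N(h)$, at $h=1/(2bN)$.

Fix $\varepsilon>0$ and choose $b=\ell\,(G^+(\ell)+\varepsilon)/\nu$. Then $h\to0$ as $N\to\infty$. Since $\Phi_N(h)/h$ is nondecreasing in $h$, we have $\Phi_N(h)\le h\,(G^+(\ell)+\varepsilon)$ for large $N$. The exponential growth rate of the last factor, per block, is thus at most

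$$\ell N^2L^3\,\Phi_N(h)\le\frac{\nu NL^3}2\le\frac k2 .$$

It is cancelled by $e^{-kn/2}$, and we conclude that

$$\liminf_{N\to\infty}\frac{E(Q_N)}{|Q_N|}\ge-\frac1{2\ell}\log\frac{c\,\ell\,(G^+(\ell)+\varepsilon)}\nu .$$

Let $\varepsilon\to0$, and then take the upper limit as $\ell\to\infty$. ∎

## 5 Violation of the exact inequalities in a small box

In a small box, gluons favor holonomies in the center of the group, and periodic sea quarks favor a nontrivial center element [16]. Valence quarks, by contrast, are lightest at trivial holonomy. A hadron can therefore lower its energy by changing the vacuum. A baryon pays for this change once, whereas it is counted $N/2$ times on the right-hand side of eq. (1).

### 5.1 The weak-coupling limit

The Kogut–Susskind Hamiltonian [17] acts on gauge-invariant states as

$$H=-\frac{g^2}2\nabla^2+\frac{V}{g^2}+H_F,\qquad V=\sum_p(N-\mathrm{Re\,Tr}\,U_p),\qquad H_F=\sum_f\psi_f^\dagger(iD_s+m\epsilon)\psi_f .$$

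Here $\nabla^2$ is the Laplacian on the spatial links, and $D_s$ is the spatial staggered operator. Charges are measured from half filling. Let $\mathcal E(Q)$ be the lowest eigenvalue at charge $Q$. We put $E(Q)=\mathcal E(Q)-\mathcal E(0)$ and $m_\pi=E(1,-1)$. Constants in this section may depend on $L$ and $n_f$, but not on $m$ or $N$.

For a flat connection $\Omega$, let $d_\Omega$ be the linearized plaquette map, and let

$$W(\Omega)=\tfrac12\mathrm{Tr}\,(d_\Omega^\dagger d_\Omega)^{1/2}$$

be the gluon zero-point energy. Let $E_F(U,Q)$ be the lowest eigenvalue of $H_F$ at charge $Q$, without Gauss's law.

**Lemma 5.** As $g\to0$, with all other parameters fixed:

(a) $\liminf\mathcal E(Q)\ge\min_{\Omega\text{ flat}}\,[W(\Omega)+E_F(\Omega,Q)]$.

(b) Let $\Omega$ be flat and center-valued, and let $\chi$ be a normalized Fock state of charge $Q$ that is invariant under constant color rotations. Then $\limsup\mathcal E(Q)\le W(\Omega)+\langle\chi,H_F(\Omega)\chi\rangle$.

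*Proof.* Near a flat $\Omega$, write $U_e=e^{\xi_e}\Omega_e$. Split $\xi=\xi_\parallel+\xi_\perp$, with $\xi_\parallel\in\ker d_\Omega$.

(a) Fix $\varepsilon>0$, and work in a small product of balls for $\xi_\parallel$ and $\xi_\perp$. There the metric and volume element are Euclidean up to factors $1\pm\varepsilon$, and $E_F$ varies by at most $\varepsilon$. The Hessian of $V$ in $\xi_\perp$ is at least $(1-\varepsilon)d_\Omega^\dagger d_\Omega$.

For fixed $\xi_\parallel$, let $\xi_*$ minimize $V$ over the ball of $\xi_\perp$. Since $V\ge0$, convexity gives

$$V\ge\tfrac12(1-\varepsilon)\,|d_\Omega(\xi_\perp-\xi_*)|^2 .$$

Dropping the derivatives along $\xi_\parallel$ leaves a harmonic oscillator. So states supported in this neighborhood have energy at least $W(\Omega)+E_F(\Omega,Q)-O(\varepsilon)$.

Finitely many such neighborhoods cover the flat connections, and away from them $V/g^2\to\infty$. By the IMS localization formula [18], a smooth partition of unity costs only $O(g^2)$.

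(b) Take the oscillator ground state in $\xi_\perp$, of width $g$, times a bump of width $g^{2/3}$ in $\xi_\parallel$. Since

$$V=\tfrac12|d_\Omega\xi_\perp|^2+O(|\xi_\perp||\xi|^2+|\xi|^4),$$

its pure-gauge energy is $W(\Omega)+o(1)$. Hence the Dirichlet ground state $\varphi$ of the pure-gauge Hamiltonian, in a small invariant neighborhood of the orbit of $\Omega$, has energy at most $W(\Omega)+o(1)$. Being positive and unique, $\varphi$ is gauge invariant.

Choose a spanning tree, and a gauge in which $\Omega=1$ on it. Let $\chi(U)$ be obtained from $\chi$ by parallel transport from the origin along the tree. It is smooth in $U$, and it is gauge covariant because $\chi$ is a global singlet. The physical state $\varphi(U)\chi(U)$ has extra electric energy $O(g^2)$; the cross term vanishes because $\varphi$ is real and $\|\chi(U)\|=1$. Its quark energy tends to $\langle\chi,H_F(\Omega)\chi\rangle$ as the neighborhood shrinks. ∎

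### 5.2 Comparison of the energies

The three holonomies of a flat connection can be diagonalized together. Color $i$ then carries phases $\theta_i\in\mathbb R^3/2\pi\mathbb Z^3$. We write $|\theta|$ for the distance to zero, and sum over momenta $p=(2\pi n+\theta)/L$, with $n\in\mathbb Z_L^3$.

*Gluons.* There are two transverse polarizations, so

$$W(\Omega)=\sum_{i\ne j}w(\theta_i-\theta_j)+(N-1)w(0),\qquad w(\theta)=\sum_p\Big(4\sum_\alpha\sin^2\frac{p_\alpha}2\Big)^{1/2}.$$

We claim that $w(\theta)-w(0)\ge c|\theta|$. Indeed, $\sqrt x$ is a positive multiple of $\int_0^\infty(1-e^{-tx})t^{-3/2}dt$, and $e^{-4t\sin^2(p/2)}$ has positive Fourier coefficients. So $w$ has its only minimum at $\theta=0$. Near zero, the term $n=0$ behaves as $|\theta|/L$, while the sum of the others is smooth and even. This proves the claim.

*Quarks.* The one-particle energies are $\pm(m^2+\sum_\alpha\sin^2p_\alpha)^{1/2}$. Let $e(\theta)$ be the lowest positive level. The sea energy per color is

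$$u(\theta)=-\frac{n_f}2\sum_p\Big(m^2+\sum_\alpha\sin^2p_\alpha\Big)^{1/2}.$$

Then

$$E_F(\Omega,Q)\ge\sum_iu(\theta_i)+|Q|\min_ie(\theta_i).$$

For $m\ge1$ we have $e(\theta)-m\ge c|\theta|^2/m$, because $L$ is even.

Now expand the square root in $1/m^2$. The momentum sum keeps only Fourier modes in $L\mathbb Z^3$, so the first dependence on $\theta$ comes from the terms $\sin^Lp_\alpha$. Their coefficient $\binom{1/2}{L/2}$ has sign $(-1)^{L/2-1}$, and $\sin^Lp$ contains $2(-1/4)^{L/2}\cos Lp$. Thus

$$u(\theta)=\mathrm{const}+b\,m^{1-L}\sum_\alpha\cos\theta_\alpha+O(m^{-1-L}),\qquad b>0, \tag{11}$$

and the expansion may be differentiated twice.

*Lower bound for the pion.* Let $\theta$ be the phase of a color that minimizes $e(\theta_i)$. Then $W(\Omega)-W(1)\ge c\sum_i|\theta_i-\theta|$, while $u$ has Lipschitz constant $O(m^{-3})$. For $m\ge m_0$, Lemma 5(a) gives

$$\mathcal E(1,-1)\ge W(1)+\min_\theta\,[Nu(\theta)+2e(\theta)]-o(1). \tag{12}$$

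*Upper bounds.* Let $\zeta$ minimize $u$ over the center phases $(2\pi/N)\mathbb Z^3$. The Dirac sea at this holonomy is a color singlet.

At trivial holonomy there are four spatial orbitals of energy $m$ and four of energy $-m$. Filling one positive orbital with all $N$ colors gives a singlet baryon. Adding two singlet quark–hole pairs in distinct orbitals gives a state of charge $(2,-2)$. Lemma 5(b) yields

$$\begin{aligned}\mathcal E(0)&\le W(1)+Nu(\zeta)+o(1),\\ \mathcal E(N,0)&\le W(1)+Nu(0)+Nm+o(1),\\ \mathcal E(2,-2)&\le W(1)+Nu(0)+4m+o(1).\end{aligned} \tag{13}$$

*Proof of Theorem 3.* Since $M_B\le E(N,0)$, eqs. (12) and (13) give

$$\frac{m_\pi}2-\frac{M_B}N\ge\min_\theta\Big\{\Big(\frac N2-1\Big)\big[u(\theta)-u(\zeta)\big]+\big[u(\theta)-u(0)+e(\theta)-m\big]\Big\}-o(1).$$

The function $u$ is even, with Hessian $O(m^{-3})$. So the second bracket is at least $c|\theta|^2/m$ for $m\ge m_0$. We consider two ranges of $\theta$.

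- Let $|\theta|\le1$. For $N\ge3$, some center phase has cosine at most $-1/2$. By eq. (11), the first bracket is at least $b\,m^{1-L}$, so the whole expression is at least $b\,m^{1-L}/2$.
- Let $|\theta|>1$. Some center phase lies within $c/N$ of the global minimum of $u$, so the first bracket is at least $-O(m^{-3}N^{-2})$. The whole expression is at least $c/m-O(m^{-3})$.

For $m\ge m_0$, both bounds are positive and independent of $N$. This proves the statement about $M_B$.

In the same way,

$$2m_\pi-E(2,-2)\ge N\big[u(0)-u(\zeta)\big]+2\min_\theta\big\{N[u(\theta)-u(0)]+2[e(\theta)-m]\big\}-o(1).$$

The first term is strictly positive. The expression in braces is at least $[c/m-O(Nm^{-3})]\,|\theta|^2$, which is nonnegative for $m\ge m_0\sqrt N$. ∎

## 6 Conclusions

The diagrammatic statement that baryon masses are of order N has been replaced by a non-perturbative lower bound in terms of the pion mass. Theorem 1 holds with dynamical quarks of any positive mass and has an explicit error term. It is uniform in the volume and in the charge, so it treats baryons, nuclei and flavor-exotic states together. Theorem 2 holds at every coupling. Theorem 3 shows that no argument valid in every volume, such as one based only on positivity of the measure, can give the exact inequality (1) or exclude $\pi^+\pi^+$ binding.

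Three limitations remain. For a single baryon in infinite volume, the bound is unconditional only for $\lambda>96$; at weaker coupling we have reduced it to the concentration property (3), which we have not proved there. All estimates are at fixed lattice spacing. Finally, the counterexample is a finite-volume effect, and it leaves open whether eq. (1) holds exactly in infinite volume at $N=3$.
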